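\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[colorlinks,allcolors=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}

\begin{document}
\title[Borel chromatic numbers of $\Z$-actions]{Short proofs for the Borel chromatic numbers of Schreier graphs of $\Z$-actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao, Jiang and Wang bounded the Borel chromatic numbers of the Schreier graphs on the free part of $2^\Z$, and computed them for intervals, pairs and punctured intervals of generators. We give short, self-contained proofs of their two main theorems. For $n$ generators, a one-paragraph greedy argument improves their upper bound $\lfloor 3n/2\rfloor+1$ to the optimal bound $n+2$. All but one of the other upper bounds come from rotations of the circle.
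\end{abstract}

\maketitle

\section{Introduction}

The Borel chromatic number of a graph, introduced by Kechris, Solecki and Todorcevic \cite{KST}, is the least number of Borel independent sets that cover its vertices. It can exceed the ordinary chromatic number even when the graph comes from an action of $\Z$.

Let $F(2^\Z)$ be the set of aperiodic points of the shift action of $\Z$ on $2^\Z$. For a finite, nonempty, symmetric set $S\subseteq\Z\setminus\{0\}$, the Schreier graph $G_S$ joins each $x\in F(2^\Z)$ to the points $s\cdot x$ with $s\in S$. We write $\chi_B(S)$ for its Borel chromatic number. On each orbit, $G_S$ is a copy of the distance graph on $\Z$ with distance set $S$. Colorings of distance graphs have been studied since the work of Eggleton, Erd\H{o}s and Skilton \cite{EES}; see the survey \cite{Liu}.

Results of Greb\'{\i}k and Rozho\v{n} \cite{GR} imply that $\chi_B(S)$ is computable from $S$. Gao, Jiang and Wang \cite{GJW} found explicit bounds and values, using the Two-Tiles Theorem of Gao, Jackson, Krohne and Seward \cite{GJKS}. We reprove both of their main theorems \cite[Theorems 1.1 and 1.2]{GJW}, the first in a stronger form.

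\begin{theorem}\label{thm:A}
Let $0<a_1<\dots<a_n$ be integers with greatest common divisor $1$, and put $S=\{\pm a_1,\dots,\pm a_n\}$.
\begin{enumerate}
\item[\rm(1)] $3\le\chi_B(S)\le n+2$. In particular, $\chi_B(S)\le\lfloor 3n/2\rfloor+1$ for $n\ge2$.
\item[\rm(2)] $\chi_B(S)\le k+2$ whenever $k\ge1$ and $S$ contains no multiple of $k+1$.
\item[\rm(3)] $\chi_B(S)=n+2$ for $S=\{\pm1,\dots,\pm n\}$.
\item[\rm(4)] $\chi_B(S)=3$ whenever $n=2$ and $(a_1,a_2)\ne(1,2)$.
\end{enumerate}
\end{theorem}

The bound $\lfloor 3n/2\rfloor+1$ requires $n\ge2$, as in \cite[Theorem 3.5]{GJW}. It is remarked in \cite{GJW} that no example with $\chi_B(S)>n+2$ is known. Part (1) shows that there is none.

The second theorem is about the \emph{punctured sets}
$$S(n,m)=\{\pm1,\dots,\pm n\}\setminus\{\pm m\},\qquad 1\le m<n,$$
for which the ordinary chromatic numbers were found by Chang, Liu and Zhu \cite{CLZ}.

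\begin{theorem}\label{thm:B}
Let $1\le m<n$ and put $P=n+m+1$.
\begin{enumerate}
\item[\rm(1)] $\chi_B(S(n,1))=\lfloor (n+4)/2\rfloor$.
\item[\rm(2)] $\chi_B(S(n,m))=m+1$ for $1<m<n<2m$.
\item[\rm(3)] For $n\ge2m$,
$$\chi_B(S(n,m))=\begin{cases}\lceil P/2\rceil,&\text{if $P$ is odd and $\gcd(n+1,m)=1$,}\\ \lceil P/2\rceil+1,&\text{otherwise.}\end{cases}$$
\end{enumerate}
\end{theorem}

Two observations do most of the work. First, a greedy coloring becomes Borel if each color is forbidden on a sparse set of barriers. When different colors have disjoint barriers, this costs only one color (Theorem~\ref{thm:greedy}). Second, $\chi_B(S)\le K$ as soon as there is a real $\theta$ such that every $a\theta$, $a\in S$, is farther than $1/K$ from the integers (Theorem~\ref{thm:rotation}). This replaces several separate constructions of \cite{GJW} by the choice of a number $\theta$. The table compares the proofs of the upper bounds.

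\begin{center}
\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|l|}
\hline
Case & Proof in \cite{GJW} & Proof here\\
\hline\hline
arbitrary $S$ & iterated color exchanges & greedy rule with barriers\\
\hline
no multiple of $k+1$ & recoloring in $k+2$ steps & $\theta=1/(k+1)$\\
\hline
pairs & words, in several cases & $\theta=t/(a_1+a_2)$\\
\hline
$S(n,m)$, $n<2m$ & explicit words & $\theta=1/m$\\
\hline
$S(n,m)$, $\lceil P/2\rceil$ colors & iterated modifications & $\theta=t/P$\\
\hline
$S(n,m)$, $\lceil P/2\rceil+1$ colors & iterated modifications & directly defined binary words\\
\hline
\end{tabular}
\end{center}

\medskip
Several ingredients come from earlier work. Removing one color class at a time from an oriented graph is the kernel method of Bondy, Boppana and Siegel (see \cite{AT}). Giving different colors different exceptional sets is a device used for edge colorings by Bowen and Weilacher \cite{BW}. Coloring a distance graph by a rotation is classical \cite{CG,Kat,Liu}, and we claim no novelty for the values of $\theta$: see Cantor and Gordon \cite{CG} for pairs, and compare the circular colorings in \cite{CLZ} for punctured sets. From \cite[Section 6]{GJW} we keep two short arguments, both proved in full below. One is the lower bound for punctured sets. The other is the passage from binary words to colorings (Lemma~\ref{lem:words}), which is related to the precoloring method of \cite{CLZ}.

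Section~\ref{sec:prelim} contains the two standard facts about $F(2^\Z)$ that we need. Section~\ref{sec:bounds} proves parts (1)--(3) of Theorem~\ref{thm:A}, and Section~\ref{sec:pairs} proves part (4). Theorem~\ref{thm:B} is proved in Section~\ref{sec:punctured}.

\section{Borel combinatorics and tilings of orbits}\label{sec:prelim}

Put $X=F(2^\Z)$ and write $x+j$ for $j\cdot x$. Each orbit is a copy of $\Z$, so order, distance and intervals make sense within it. From now on $S$ need not generate $\Z$. We write $\N=\{0,1,2,\dots\}$.

A \emph{tiling} is a partition of all orbits into intervals of bounded length, called \emph{tiles}, whose left endpoints form a clopen subset of $X$. A function of $x$ that depends only on the length of its tile and on its position in that tile is continuous. The following is the usual marker lemma; see \cite{KST,GJ}.

\begin{lemma}\label{lem:tiling}
For every $N\ge1$ there is a tiling whose tiles have length at least $N$. For all coprime $p,q\ge1$ there is a tiling whose tiles have length $p$ or $q$.
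\end{lemma}

\begin{proof}
By freeness, $X$ is covered by clopen sets $U_0,U_1,\dots$ with $U_i\cap(U_i+j)=\varnothing$ for $0<|j|<N$. Put
$$M_i=U_i\setminus\bigcup_{k<i}\ \bigcup_{|j|<N}(M_k+j),\qquad M=\bigcup_iM_i.$$
Distinct points of $M$ in one orbit are at least $N$ apart, and every point of $X$ is at distance less than $N$ from $M$. Both $M$ and its complement $\bigcup_{0<|j|<N}(M+j)$ are open. So $M$ is the set of left endpoints of a tiling of the first kind.

For the second, take $N=pq$. Every integer $L\ge pq$ is a sum of $p$'s and $q$'s. Fix such a sum for each $L$, and subdivide the tiles of length $L$ accordingly.
\end{proof}

\begin{lemma}\label{lem:aperiodic}
Let $c$ be a Borel proper coloring of $G_S$ with finitely many colors. There is no $p\ge1$ such that $c(x+p)=c(x)$ for all $x\in X$.
\end{lemma}

\begin{proof}
The uniform Bernoulli measure is concentrated on $X$, and it is invariant and ergodic under $x\mapsto x+p$ for every $p\ge1$. A coloring with period $p$ would therefore be constant almost everywhere. For $a\in S$, this would give $c(x+a)=c(x)$ for almost every $x$.
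\end{proof}

\begin{remark}
We do not use the two-tiles criterion \cite[Theorem 2.2]{GJW}, which combines results of \cite{GR} and \cite{GJKS}, but the same tools prove it. Let $Y$ be a subshift of finite type whose forbidden words have length at most $\ell$. Call $p>\ell$ a \emph{return time} of a word $w$ of length $\ell$ if some word of length $p+\ell$ without forbidden subwords begins and ends with $w$.

If $f\colon X\to Y$ is Borel and equivariant, then $\{x: f(x)|_{[0,\ell)}=w\}$ has positive measure for some $w$. Since the Bernoulli shift is mixing, all large $p$ are return times of this $w$. Conversely, suppose that some $w$ has coprime return times $p$ and $q$. Delete the final $w$ from the two witnessing words, and write the results on the tiles of lengths $p$ and $q$. This defines a continuous equivariant map $X\to Y$.
\end{remark}

\section{General bounds for Borel chromatic numbers}\label{sec:bounds}

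We begin with a lower bound.

\begin{lemma}\label{lem:lower}
If $a,k\ge1$ and $a,2a,\dots,ka\in S$, then $\chi_B(S)\ge k+2$. In particular, $\chi_B(S)\ge3$ for every $S$.
\end{lemma}

\begin{proof}
In a proper coloring with $k+1$ colors, both $x$ and $x+(k+1)a$ must have the one color missing from the clique $\{x+a,\dots,x+ka\}$. By Lemma~\ref{lem:aperiodic}, such a coloring is not Borel.
\end{proof}

\begin{theorem}\label{thm:greedy}
If $S=\{\pm a_1,\dots,\pm a_n\}$ with $0<a_1<\dots<a_n$, then $\chi_B(S)\le n+2$.
\end{theorem}

\begin{proof}
Take a tiling with tiles of length at least $(n+2)a_n$. For $0\le j\le n+1$, let the \emph{barrier} $B_j$ consist of the points whose position in their tile, counted from $0$, lies in $[ja_n,(j+1)a_n)$. Define sets $C_0,\dots,C_{n+1}$, one after another, by the rule
$$x\in C_j\iff x\notin B_j\cup C_0\cup\dots\cup C_{j-1}\ \text{ and }\ x-a_1,\dots,x-a_n\notin C_j.$$
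This recursion has bounded depth: steps of size at most $a_n$ cannot jump over the block of $B_j$ in a tile, and on $B_j$ the rule gives $x\notin C_j$ at once. Hence $C_j$ is well defined and is a finite Boolean combination of translates of $B_j,C_0,\dots,C_{j-1}$. So the sets $C_j$ are clopen, and by the rule they are disjoint and independent. Suppose that $x$ lies in none of them. The barriers are disjoint, so $x\notin B_j$ for at least $n+1$ values of $j$. For each of these, $C_j$ contains one of the $n$ points $x-a_i$, which is impossible.
\end{proof}

Since $n+2\le\lfloor 3n/2\rfloor+1$ for $n\ge2$, this proves Theorem~\ref{thm:A}(1). We turn to rotations. For $t$ in $\R$ or $\R/\Z$, let $\|t\|$ be the distance from $t$ to the integers.

\begin{theorem}\label{thm:rotation}
Let $\theta\in\R$ and let $K$ be a positive integer. If $\|a\theta\|>1/K$ for all $a\in S$, then $\chi_B(S)\le K$.
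\end{theorem}

\begin{proof}
Choose $N$ with $\|a\theta\|-|a|/N>1/K$ for all $a\in S$, and take a tiling with tiles of length at least $N$. Define $f\colon X\to\R/\Z$ on the tile $[x,x+L)$ by
$$f(x+j)=j\,\frac{\lfloor L\theta\rfloor}{L}\pmod 1,\qquad 0\le j<L.$$
The formula also holds for $j=L$, where both sides are $0$. Hence $\|f(y+1)-f(y)-\theta\|<1/N$ for every $y\in X$, and so
$$\|f(y+a)-f(y)\|\ge\|a\theta\|-|a|/N>1/K\qquad\text{for all }a\in S.$$
Coloring $y$ by the arc $[i/K,(i+1)/K)$ that contains $f(y)$ is therefore a continuous proper coloring with $K$ colors.
\end{proof}

The next corollary is Theorem~\ref{thm:A}(2) and (3).

\begin{corollary}\label{cor:multiples}
If $k\ge1$ and $S$ contains no multiple of $k+1$, then $\chi_B(S)\le k+2$. Equality holds if also $1,\dots,k\in S$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:rotation} with $\theta=1/(k+1)$ and $K=k+2$. For equality, apply Lemma~\ref{lem:lower} with $a=1$.
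\end{proof}

\section{Borel chromatic numbers of pairs}\label{sec:pairs}

\begin{proof}[Proof of Theorem~\ref{thm:A}(4)]
The sum $s=a_1+a_2$ is at least $4$ and is coprime to $a_1$. Choose $t$ with $ta_1\equiv\lfloor s/2\rfloor\pmod s$, and put $\theta=t/s$. Since $a_2\equiv-a_1\pmod s$,
$$\|a_1\theta\|=\|a_2\theta\|=\frac{\lfloor s/2\rfloor}{s}\ge\frac{s-1}{2s}>\frac13.$$
Theorem~\ref{thm:rotation} and Lemma~\ref{lem:lower} give $\chi_B(S)=3$.
\end{proof}

This completes the proof of Theorem~\ref{thm:A}.

\section{Borel chromatic numbers of punctured sets}\label{sec:punctured}

Part (2) of Theorem~\ref{thm:B} is Corollary~\ref{cor:multiples} with $k=m-1$. Part (1) is the case $m=1$ of part (3). To prove part (3), assume $n\ge2m$ and put
$$S=S(n,m),\qquad P=n+m+1,\qquad g=\gcd(P,m)=\gcd(n+1,m).$$
A coloring is proper exactly when any two distinct points of one orbit with the same color are at distance $m$ or at distance at least $n+1$.

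\subsection{The lower bounds}

We follow \cite[Section 6.1]{GJW}. Let $c$ be a Borel proper coloring with $K$ colors. If $x<y<z$ have the same color, the two gaps cannot both be $m$, because $2m\in S$. Hence $z-x\ge P$. So each color occurs at most twice in an interval of $P$ points, and $2K\ge P$.

If $2K=P$, then each color occurs exactly twice in every such interval. This forces $c(x+P)=c(x)$ for all $x$, contrary to Lemma~\ref{lem:aperiodic}. Thus $2K\ge P+1$. This is the required bound unless $P$ is odd and $g>1$, in which case we must still exclude $2K=P+1$.

Assume then that $2K=P+1$ and $g>1$. We claim that every $x$ has the same color as $x-m$ or $x+m$. Suppose that $x$ does not, and identify its orbit with $\Z$ so that $x=0$. The color $c(0)$ occurs only once in $[-n,n]$. Every interval of $P$ points in $[-n,n]$ contains $0$, so it contains each of the other $K-1$ colors exactly twice. Comparing consecutive intervals gives
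$$c(y+P)=c(y)\qquad\text{for }-n\le y<-m.$$
The colors split $[-n,m]\setminus\{0\}$ into pairs $y<z$. For each pair, either $z-y=m$ or $z-y\ge n+1$. In the second case $y\le m-n-1<-m$, so $c(y+P)=c(z)$; since $0<y+P-z\le m$, we get $y+P-z=m$. In both cases $y\equiv z\pmod g$. But $[-n,m]\setminus\{0\}$ has exactly $P/g$ points congruent to $1$ modulo $g$, and this number is odd. The claim follows.

Since $2m\in S$, each $x$ shares its color with exactly one of $x-m$ and $x+m$. Therefore $\{x:c(x)=c(x+m)\}$ and its complement form a Borel proper $2$-coloring of $G_{\{\pm m\}}$. This contradicts Lemma~\ref{lem:lower}.

\subsection{The upper bound when $g=1$}

Choose $t$ with $tm\equiv1\pmod P$, and put $\theta=t/P$. As $P-m=n+1$, no $a\in S$ is congruent to $0$ or $\pm m$ modulo $P$. Thus $ta\not\equiv0,\pm1\pmod P$, and $\|a\theta\|\ge2/P$. Theorem~\ref{thm:rotation} gives $\chi_B(S)\le\lfloor P/2\rfloor+1$, which equals $\lceil P/2\rceil$ when $P$ is odd.

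\subsection{The upper bound in general}

Put $K=\lceil P/2\rceil+1$ and $Q=2K-2$, so that $Q$ is even and $Q\ge P$. It remains to prove $\chi_B(S)\le K$. Call a finite or infinite binary word \emph{admissible} if
\begin{enumerate}
\item[(i)] no two of its zeros are at distance $m$, and
\item[(ii)] every subword of length at most $Q$ has at most $K$ ones.
\end{enumerate}
Subwords consist of consecutive letters. We write $|u|$ for the length of a word $u$ and $|u|_1$ for its number of ones.

\begin{lemma}\label{lem:words}
Let $u,z_1,\dots,z_r$ be nonempty binary words such that $|u|\ge Q$ and the words $uu$ and $uz_iu$ are all admissible. Put $v=uz_1uz_2\cdots uz_r$. If
$$|v|\equiv1\pmod{|u|}\qquad\text{and}\qquad |u|_1\equiv|v|_1\equiv0\pmod K,$$
then $\chi_B(S)\le K$.
\end{lemma}

\begin{proof}
Take a tiling with lengths $|u|$ and $|v|$, and write $u$ or $v$ on each tile. Every orbit then carries an admissible word, since each subword of length at most $Q$ lies in $uu$ or in some $uz_iu$, and $m<Q$.

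In each tile, color the ones from left to right by $0,1,2,\dots$ modulo $K$. As $K$ divides $|u|_1$ and $|v|_1$, this cyclic order continues from each tile to the next. By (ii), distinct ones of the same color are at least $Q$ apart. Give a zero at $x$ the color of $x-m$, which carries a one by (i).

Consider two distinct points of an orbit with the same color. If they take their color from the same one, they are at distance $m$. Otherwise they are at distance at least $Q-m\ge n+1$. So this continuous coloring is proper.
\end{proof}

\subsubsection*{Case 1: $m$ is even}
Write $m=2h$ and put
$$\alpha=(10)^h,\quad \beta=(01)^h,\quad u=(\alpha\beta)^K,\quad z_+=(10)^h1,\quad z_-=(10)^{h-1}1.$$
We check that $uu$ and $uzu$ are admissible, where $z$ is $z_+$ or $z_-$.

Letters of $uu$ at distance $m$ are different, so for (i) we only need to inspect the palindrome $\beta z\alpha$. Each zero of $\beta$ is followed at distance $m$ by a one of $z$. By symmetry, each zero of $\alpha$ is preceded at distance $m$ by a one. The zeros of $z$ are less than $m$ apart. This proves (i).

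For (ii), let the \emph{excess} of a word be its number of ones minus its number of zeros. The word $u$ has excess $0$, and its prefixes have excess $-1$, $0$ or $1$. The word $z$ has excess $1$, and its prefixes have excess $0$ or $1$. So all prefixes of $uu$ and $uzu$ have excess between $-1$ and $2$, and all subwords have excess at most $3$. A subword of length at most $Q$ thus has at most $\lfloor(Q+3)/2\rfloor=K$ ones.

We have $|u|=2mK$ and $|u|_1=mK$. The word $v=(uz_+)^h(uz_-)^{|u|-h-1}$ satisfies
\begin{align*}
|v|&\equiv h(m+1)-(h+1)(m-1)=1\pmod{|u|},\\
|v|_1&\equiv h(h+1)-(h+1)h=0\pmod K,
\end{align*}
so Lemma~\ref{lem:words} applies.

\subsubsection*{Case 2: $m$ is odd}
Alternating words are now admissible, and we construct an admissible word that passes from one alternating phase to the other.

The number $d=\gcd(m,Q)$ is odd, and $L=Q/d$ is even. Choose integers $0<t_1<\dots<t_Q$ by listing, one after another, $d$ arithmetic progressions with $L$ terms and difference $m$, whose first terms are odd and pairwise incongruent modulo $d$. Modulo $Q$, each progression runs through one coset of $d\Z/Q\Z$. So the $t_i$ represent every residue modulo $Q$ exactly once. Also $t_i\equiv i\pmod2$.

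Start with the sequence that has ones exactly at the even integers, and let $w\in\{0,1\}^\Z$ be the result of flipping every letter in
$$D=\bigcup_{i=1}^Q\,(t_i+Q\N).$$

To check (i) for $w$, note that one of any two positions at distance $m$ is even. Suppose that $x$ is even and $w(x)=0$. Then $x\in t_i+Q\N$ with $i$ even, so $t_i-m=t_{i-1}$. Also, $t_i+m$ either equals $t_{i+1}$ or exceeds the first term of the progression of $t_i$ by $Lm$, a multiple of $Q$. Hence $x-m$ and $x+m$ are odd elements of $D$, and both carry ones.

To check (ii), note that $[y-Q,y)$ meets $t_i+Q\N$ in one point if $t_i<y$, and in no point otherwise. The flip at this point creates a one for odd $i$ and removes a one for even $i$. Since the $t_i$ increase, the number of ones in the interval is
$$\frac Q2+\sum_{i\,:\,t_i<y}(-1)^{i+1}\le\frac Q2+1=K.$$

Now put $u=(10)^K$, and let $z$ be the restriction of $w$ to $[0,2Kt_Q]$. The set $D$ contains no negative integer and contains every integer $x\ge t_Q$. So $uzu$ is a subword of $w$ and is admissible. Let $z'$ be $u$ with one zero changed to a one; then $uz'u$ is admissible too. We have $|u|=|z'|=2K$ and $|z|\equiv1\pmod{2K}$, while $|u|_1=K$ and $|z'|_1=K+1$. Choose $j\ge0$ with $j\equiv-|z|_1\pmod K$. Then Lemma~\ref{lem:words} applies to $v=uz(uz')^j$.

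This completes the proof of Theorem~\ref{thm:B}.

\end{document}
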